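\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\matI}{\mathbb{I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Which Markov additive processes with barriers\\ have a closed formula for the potential measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-sided exit problem for general random walks and \levy processes has no closed-form solution.
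A closed formula here is a fixed number of nested contour integrals, sums and holomorphic functions, a class containing Spitzer's identity and the scale function identities.
More generally, we classify the jump patterns of lattice Markov additive processes whose potential measure has such a formula.
With two barriers, reflecting or terminating, these are exactly the one-sided patterns.
With a single lower barrier, they are the patterns in which all long upward jumps start in one phase or all long downward jumps end in one phase.
The negative results also hold for jump diffusions with hyperexponential jumps.
\end{abstract}

\section{Introduction}
Two classes of barrier problems can be solved for arbitrary jump distributions.
One is that of a random walk or a \levy process with a single barrier, solved by the Wiener--Hopf factorization~\cite{spitzer,baxter_donsker}.
The other is that of a process jumping in one direction only, solved by scale functions~\cite{suprun,bertoin}.
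The second class includes one-sided Markov additive processes (MAPs), see~\cite{ivanovs_scale} and also~\cite{discrete,noba} for lattice levels and for more general environments.
For these processes Ivanovs~\cite{ivanovs} found the potential measures under every combination of reflecting and terminating barriers.

Outside these classes the general results are reductions to other problems.
The two-sided exit problem leads to integral equations and their iteration~\cite{kemperman,kadankov}, or to a $2\times2$ Riemann--Hilbert problem~\cite{fourati}.
One barrier for a MAP leads to a matrix Wiener--Hopf factorization, for which no general formula is known~\cite{kisil}.
Explicit answers exist for special laws, see e.g.~\cite{rogozin,fourati_rational,meromorphic}.
This leaves the question of whether a general formula has been overlooked.
We show that there is none, and we determine exactly which restrictions on the jumps make a formula possible.
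In particular, the one-sidedness assumed in~\cite{ivanovs} is necessary when there are two barriers.

The obstruction comes from algebraic complexity.
Limaye, Srinivasan and Tavenas~\cite{lst} proved lower bounds for arithmetic circuits of bounded depth.
The closest earlier work is that of Ferman~\cite{ferman}, who extended such bounds to Hankel determinants by degenerating them to tridiagonal ones.
These results concern exact computation by arithmetic operations.
A formula in fluctuation theory uses integrals and transcendental functions, and it may hold only near one probability law.
We prove a lower bound that applies to such formulas, and then locate the random walk on an interval inside every pattern not listed as solvable.
The borrowed ideas are credited where they are used, and the versions we need are proved in full.

Section~\ref{sec:prelim} defines closed formulas and states the classification, and Section~\ref{sec:finite} replaces integrals by finite sums.
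The basic lower bound is obtained in Section~\ref{sec:walk}.
Terminating and reflecting barriers are treated in Sections~\ref{sec:terminating} and~\ref{sec:reflecting}.
Section~\ref{sec:non_def} deals with non-defective walks, Section~\ref{sec:diffusions} with jump diffusions, and Section~\ref{sec:remarks} with the scope of the results.

The main result is Theorem~\ref{thm:main}.
Its consequences for the classical two-sided exit problem are Corollary~\ref{cor:exit} and Theorem~\ref{thm:diffusion}.
The formulas for the solvable cases are in Proposition~\ref{prop:formulas} and in~\eqref{eq:reflect}.

\section{Preliminaries}\label{sec:prelim}
Fix the number of phases $n\geq1$. A lattice MAP is a Markov chain $(X_t,J_t)$ on $\mathbb Z\times\{1,\ldots,n\}$ specified by the $n\times n$ matrices $p(s)$ with entries
\[p_{ij}(s)=\p(X_1-X_0=s,J_1=j\mid J_0=i).\]
Put $\|p\|=\max_i\sum_{j,s}|p_{ij}(s)|$. Except in Section~\ref{sec:non_def} we assume $\|p\|<1$, so that the process is defective.
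Running the chain at Poisson epochs gives a MAP in continuous time with the same potential measures up to a constant factor.
For $n=1$ this is a compound Poisson process killed at an exponential time.

A \emph{pattern} is a pair of sets $E^+,E^-\subset\{1,\ldots,n\}^2$, listing the transitions that may carry long jumps.
For a \emph{size} $N\geq2$, let $\cP_N$ be the space of complex arrays $p$ supported on $|s|\leq N$ such that
\begin{equation}\label{eq:pattern}
p_{ij}(s)=0\quad\text{if }\pm s\geq2\text{ and }(i,j)\notin E^\pm .
\end{equation}
The pattern is \emph{one-sided} if $E^+$ or $E^-$ is empty.
We write $\cP_N^0\subset\cP_N$ for the subspace on which~\eqref{eq:pattern} holds with $1$ in place of $2$.

As in~\cite{ivanovs}, a vertical bar denotes a terminating barrier and a square bracket a reflecting one.
We consider the scenarios
\[I=|0,a|,\quad[0,a|,\quad|0,a],\quad[0,a],\quad|0,\infty),\quad[0,\infty).\]
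A step beyond a terminating barrier kills the process, and a step beyond a reflecting barrier puts its level at that barrier.
A single upper barrier is handled by changing the sign of $X$.
With $\cK_I$ the resulting transition kernel, the potential measure is given by the $n\times n$ matrices
\[U_I(x,y)=\sum_{t\geq0}\cK_I^t(x,y).\]
Their entries are holomorphic in $p$ for $\|p\|<1$ and bounded by $1/(1-\|p\|)$.
We write $U_I[p]$ when the array has to be shown.
The members of this family of size $N$ are the entries with $1\leq a\leq N$ and $x,y\leq N$, viewed as functions on $\cP_N$.

Let us say what a formula is.
An \emph{expression of depth} $0$ is a function $F(p,t)$ that is affine in $p$, where $t$ is a possibly empty vector of auxiliary variables in $[0,1]$.
An expression of depth $d+1$ has the form
\begin{equation}\label{eq:expression}
F(p,t)=\sum_{j=1}^L\int_{[0,1]^l}\Omega_j\bigl(F_{j1}(p,t,t'),\ldots,F_{jr}(p,t,t');t,t'\bigr)\D t',
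\end{equation}
where $l\geq0$ and the $F_{ji}$ are expressions of depth at most $d$.
All our parameter spaces have dimension polynomial in $N$. They carry a norm $|p|\geq\|p\|$, which equals $\|p\|$ except in Section~\ref{sec:diffusions}.

\begin{definition}\label{def:closed}
A family of functions has a \emph{closed formula} if there is $c\geq2$ with the following property.
Each member of size $N$ equals an expression on some complex ball $|p-p^\circ|<\exp(-N^c)$ with $\|p^\circ\|\leq1-N^{-c}$ and $|p^\circ|\leq\exp(N^c)$, and in this expression:
\begin{itemize}
\item[(a)] the depth, the numbers $r$ and the number of auxiliary variables are at most $c$, and always $L\leq N^c$;
\item[(b)] every subexpression is holomorphic and bounded by $\exp(N^c)$ for $p$ in the ball and auxiliary variables within complex distance $N^{-c}$ of $[0,1]$.
The same holds for every $\Omega_j$ when, in addition, its first $r$ arguments are moved by at most $\exp(-N^c)$ from the values they take.
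\end{itemize}
\end{definition}

The definition allows Fourier inversion, Cauchy integrals, convolutions, roots given by contour integrals, and inverses and exponentials of matrices of bounded size.
The kernels may be arbitrary special functions and may depend in any way on $N$, on the barriers and on $x,y$.
The formula has to hold only on one exponentially small ball.
What is excluded is an unbounded number of nested operations or of integration variables, as in a Fredholm series or a determinant of size $N$.
Condition~(b) prevents the answer from being hidden in a wildly oscillating kernel.

\begin{theorem}\label{thm:main}
Fix a pattern and a scenario $I$.
\begin{itemize}
\item[(i)] If $I$ has two barriers, then $U_I$ has a closed formula if and only if the pattern is one-sided.
\item[(ii)] If $I$ has only a lower barrier, then $U_I$ has a closed formula if and only if all pairs in $E^+$ have the same initial phase or all pairs in $E^-$ have the same final phase.
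\end{itemize}
\end{theorem}

The condition in~(ii) holds for one-sided patterns, and it always holds for $n=1$, which is Spitzer's case.
It fails for $n=2$ and $E^+=E^-=\{(1,1),(2,2)\}$, that is, for a random walk switching between two regimes.
The proof is completed in Section~\ref{sec:reflecting}.

\section{Finite expressions}\label{sec:finite}
A \emph{finite expression} is one with no integrals and no auxiliary variables.
Its functions $\Omega_j$ need only be holomorphic near the values of their arguments, and no bounds are imposed on them.

Call a family \emph{shallow} on given sets of parameters if there is $\Delta$ with the following property.
For every $K$ there is $C$ such that, for all large $N$, each member of size $N$ is uniformly within $\exp(-N^K)$ of a finite expression with depth at most $\Delta$, $r\leq\Delta$ and $L\leq N^C$.
We say \emph{shallow near} $0$ if the sets are $\|p\|<\exp(-N^c)$ for some $c$.

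The essential point is that $\Delta$ does not depend on $K$.
Since any precision $\exp(-N^K)$ is available, shallowness is preserved by
\begin{itemize}
\item linear combinations of $N^{O(1)}$ terms with coefficients bounded by $\exp(N^{O(1)})$;
\item substitution of affine or quadratic functions for $p$, with values in the given sets;
\item application of a fixed holomorphic Lipschitz function to boundedly many members.
\end{itemize}
In the first item the exponents may depend on $K$, and the combination itself needs only to approximate the new function within $\frac12\exp(-N^K)$.

\begin{lemma}\label{lem:quadrature}
A family with a closed formula is shallow on the balls of Definition~\ref{def:closed}.
\end{lemma}
\begin{proof}
We argue by induction on the depth, for each fixed real value of the free auxiliary variables.
In~\eqref{eq:expression} divide $[0,1]$ into $\lceil N^c\rceil$ equal intervals and use the Gauss rule with $R$ nodes on each, in each of the $l$ variables.
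The weights are positive and sum to one, and the rule is exact in degree below $2R$.
By~(b) and Taylor expansion at the midpoints, the error of each integral is $O(\exp(N^c)4^{-R})$, so $R$ can be taken polynomial in $N$.
At each node replace the $F_{ji}$ by their finite approximations.
By~(b) and Cauchy's estimate, this multiplies their errors by $O(\exp(2N^c))$.
The depth does not increase, and the number of terms stays polynomial.
\end{proof}

\begin{lemma}\label{lem:interpolation}
Let $0<\rho<1$ and $\zeta_j=\rho e^{2\pi\ii j/R}$, $j=1,\ldots,R$.
There are numbers $\lambda_j$ with $|\lambda_j|\leq\rho^{-R}$ such that $g(1)=\sum_j\lambda_jg(\zeta_j)$ for every polynomial $g$ of degree less than $R$.
If $g$ is holomorphic and bounded by $B$ in $|\zeta|<\theta$, where $\theta>1$, then
\[\Bigl|g(1)-\sum_j\lambda_jg(\zeta_j)\Bigr|\leq\frac{B\theta^{-R}}{1-\theta^{-1}}.\]
\end{lemma}
\begin{proof}
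Take $\lambda_j=R^{-1}\sum_{l=0}^{R-1}\zeta_j^{-l}$.
Then $\sum_j\lambda_j\zeta_j^k=\rho^{R\lfloor k/R\rfloor}$, which is $1$ for $k<R$ and lies in $(0,1)$ otherwise.
The $k$th Taylor coefficient of $g$ is bounded by $B\theta^{-k}$.
\end{proof}

The next result shows that the location of the ball does not matter.
It also lets us use arrays with negative entries, even if the formula was given only near a probability law.

\begin{lemma}\label{lem:continuation}
Suppose that the members of a family are holomorphic for $\|p\|<1$ and bounded by $1/(1-\|p\|)$.
If the family has a closed formula with constant $c$, then it is shallow on
$\{p:\|p\|<N^{-c}/4,\ |p|<\exp(N^c)\}$.
\end{lemma}
\begin{proof}
Let $f$ be a member, $\delta=N^{-c}$ and $\theta=1+\delta/4$.
The map $\varphi(\zeta)=\theta^2(1-\zeta)/(\theta^2-\zeta)$ preserves the disc $|\zeta|<\theta$.
It satisfies $\varphi(1)=0$, and $|\varphi(\zeta)-1|\leq|\zeta|$ for $|\zeta|\leq1$.
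For $p$ in the stated set put
\[g(\zeta)=f\bigl(p+\varphi(\zeta)(p^\circ-p)\bigr).\]
The argument has norm at most $\delta/4+\theta(1-3\delta/4)\leq1-\delta/4$, so $|g|\leq4/\delta$.
Moreover $g(1)=f(p)$.
Apply Lemma~\ref{lem:interpolation} with $\rho=\exp(-2N^c)/3$ and $R=\lceil N^{K+c+1}\rceil$.
The error is $o(\exp(-N^K))$.
Each $g(\zeta_j)$ is the value of $f$ at a point of the original ball that depends affinely on $p$, so Lemma~\ref{lem:quadrature} applies.
\end{proof}

\section{Random walk on an interval}\label{sec:walk}
For $\nu=(\nu(s))_{|s|\leq N}$ let $T(\nu)$ be the matrix with entries $\nu(y-x)$, $0\leq x,y\leq N$.
Then $(\matI-T(\nu))^{-1}$ is the potential of a random walk in the scenario $|0,N|$.

\begin{prop}\label{prop:core}
For each $N$ choose $v_0,\ldots,v_N$ with $|v_y|\leq1$ and $v_N=1$. The family
\[f(\nu)=\sum_{y=0}^N(\matI-T(\nu))^{-1}(0,y)\,v_y\]
is not shallow near $0$.
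\end{prop}

We shall arrange certain derivatives of a fixed high order in a matrix.
For a finite expression this matrix has small rank at every point, whereas for $f$ it has large rank at one distant point.
The method of partial derivatives goes back to~\cite{nw}.
The unbalanced index sets, the proof of Lemma~\ref{lem:rank} and the array $\Theta$ below are taken from~\cite{lst}.

Fix an integer $\Delta\geq1$ and a power of two $\Gamma$. Put
\[m=(16\Gamma)^{2^\Delta},\qquad k\geq4m^2,\qquad\ell=\lfloor k/\sqrt2\rfloor ,\]
where $k$ is an integer.
Starting from $e_0=0$, define $e_1,\ldots,e_m$ as follows.
If $e_{i-1}\leq0$, call $i$ a \emph{row index} and put $e_i=e_{i-1}+\ell$, $S_i=\{0,1\}^\ell$.
Otherwise call $i$ a \emph{column index} and put $e_i=e_{i-1}-k$, $S_i=\{0,1\}^k$.
Note that $|e_i|\leq k$.

For $A\subset\{1,\ldots,m\}$, an array indexed by $(b_i)_{i\in A}\in\prod_{i\in A}S_i$ is viewed as a matrix whose row and column are given by the $b_i$ of the two kinds.
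Its \emph{relative rank} $\rr$ is its rank divided by the square root of its number of entries.
Relative rank is subadditive, and it is multiplicative for tensor products over disjoint sets $A$.
If $A$ has $\alpha$ row indices and $\beta$ column indices, then
\begin{equation}\label{eq:imbalance}
\rr\leq2^{-|\alpha\ell-\beta k|/2}\leq1.
\end{equation}
Given directions $\nu_i(b)$, $b\in S_i$, let $\partial_AF$ be the array of mixed derivatives of $F$ along $\nu_i(b_i)$, $i\in A$.
We write $\partial F$ when $A=\{1,\ldots,m\}$.

\begin{lemma}\label{lem:rank}
Let $F$ be a finite expression of depth at most $\Delta$, with at most $L$ terms in each sum and $r\leq\Delta$.
At every point and for all directions,
\[\rr\partial F\leq\bigl(L(m\Delta)^m\bigr)^\Delta\,2^{-k\Gamma}.\]
\end{lemma}
\begin{proof}
Let $\mu_0=2$ and $\mu_{d+1}=8\Gamma\mu_d^2$, so that $8\Gamma\mu_\Delta=m$.
We show that $\rr\partial_AF\leq(L(m\Delta)^m)^d2^{-k\Gamma}$ if $F$ has depth at most $d\leq\Delta$ and $|A|\geq\mu_d$.
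For $d=0$ the array is zero.

Let $F$ have depth $d+1$ and $|A|\geq\mu_{d+1}$.
By the chain rule, $\partial_AF$ is a linear combination of at most $L(m\Delta)^m$ tensor products.
Each has factors $\partial_{A'}F_{ji}$, where $A'$ runs through the blocks of a partition of $A$.
If some block has at least $\mu_d$ elements, use the induction hypothesis for it and $\rr\leq1$ for the others.
Otherwise there are at least $8\Gamma\mu_d$ blocks, each with $1\leq\alpha+\beta<\mu_d$.
Since $\alpha^2-2\beta^2$ is a non-zero integer,
\[|\alpha\ell-\beta k|\geq\frac{k|\alpha^2-2\beta^2|}{\sqrt2\,\alpha+2\beta}-\alpha\geq\frac{k}{2\mu_d}-\mu_d\geq\frac{k}{4\mu_d}.\]
By~\eqref{eq:imbalance}, the tensor product then has relative rank at most $2^{-k\Gamma}$.
\end{proof}

For $b\in\prod_{i=1}^mS_i$ concatenate, in order, the strings $b_i$ with row indices, and separately those with column indices.
Let $\Theta(b)=1$ if one of the two resulting strings is a prefix of the other, and $\Theta(b)=0$ otherwise.
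Either the rows or the columns of $\Theta$ are non-zero with disjoint supports.
Hence its non-zero singular values are at least $1$, and
\begin{equation}\label{eq:theta}
\rr\Theta=2^{-|e_m|/2}\geq2^{-k/2}.
\end{equation}
The next lemma realizes $\Theta$ by a tridiagonal matrix. It is a variant of the simulation of formulas by small matrices in~\cite{benor,biz}.

\begin{lemma}\label{lem:tridiagonal}
Let $N+1=2^{(k+4)\log_2m+3}$.
There is a tridiagonal matrix $Y_0$, indexed by $0,\ldots,N$, with off-diagonal entries $1$, diagonal entries in $\{0,\pm\frac12\}$ and $\det Y_0=1$,
and there are diagonal matrices $D_i(b)$, $b\in S_i$, with entries in $\{0,\pm1\}$, such that the following holds.
The mixed derivative of $Y\mapsto Y^{-1}(0,0)$ at $Y_0$ along $D_1(b_1),\ldots,D_m(b_m)$ equals $\Theta(b)$.
\end{lemma}
\begin{proof}
Read $b_1,\ldots,b_m$ in order, remembering only the unmatched part of the longer concatenation, which has length $|e_i|\leq k$.
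This gives $\Theta(b)=\Theta_1(b_1)\cdots\Theta_m(b_m)$.
Here the $\Theta_i(b_i)$ are matrices of zeros and ones with dimensions at most $2^k$, the first having one row and the last one column.

We work over the commutative ring $\C[\epsilon_1,\ldots,\epsilon_m]/(\epsilon_1^2,\ldots,\epsilon_m^2)$. Put
\[Q(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad B^+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad B^-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.\]
Then $Q(0)^4=\matI$, $B^+(t)=Q(t)Q(0)^3$ and $B^-(t)=Q(0)B^+(-t)Q(0)^3$. Also $B^+(t+t')=B^+(t)B^+(t')$.
If $t^2=t'^2=0$, then
\begin{align*}
Z&:=B^+(t)B^-(t')B^+(-t)B^-(-t')=\diag(1+tt',1-tt'),\\
B^+(tt')&=Z\,B^+(\tfrac12)\,Z^{-1}B^+(-\tfrac12).
\end{align*}
Let $t$ be an entry, with either sign, of the product of the matrices $\epsilon_i\Theta_i(b_i)$ over a dyadic block of $2^j$ indices.
We claim that $B^+(t)$ is a product of at most $4(14\cdot2^k)^j$ matrices $Q$.
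This is clear for $j=0$.
For $j>0$, the entry $t$ is a sum of at most $2^k$ products of entries from the two halves of the block, and these entries have square zero.
By the identities above, each product costs $8$ words from the previous level and $24$ further factors, which proves the claim.

All lengths are multiples of $4$, so after padding with $Q(0)^4$ we have
\[B^-\bigl(\epsilon_1\cdots\epsilon_m\Theta(b)\bigr)=Q(t_0)\cdots Q(t_N).\]
Each $t_x$ is either a constant in $\{0,\pm\frac12\}$ or $\pm\epsilon_i$ times an entry of $\Theta_i(b_i)$, in an arrangement that does not depend on $b$.
Let $Y=Y_0+\sum_i\epsilon_iD_i(b_i)$ be the tridiagonal matrix with diagonal $t_0,\ldots,t_N$ and off-diagonal entries $1$.
By the three-term recurrence for determinants, the first column of $Q(t_0)\cdots Q(t_N)$ consists of $\det Y$ and the $(0,0)$ cofactor of $Y$.
Thus $\det Y=1$ and $Y^{-1}(0,0)=\epsilon_1\cdots\epsilon_m\Theta(b)$, and the coefficient of $\epsilon_1\cdots\epsilon_m$ is the required derivative.
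\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that $f$ is shallow on $\|\nu\|<\exp(-N^c)$, where we may take $c\geq6$.
Let $\Delta$ be the bound on the depth and let $C$ correspond to $K=c+2$.
Since $\log_2m=2^\Delta\log_2(16\Gamma)$, we can fix $\Gamma$ so large that
\begin{equation}\label{eq:Gamma}
\Gamma>1+(C\Delta+1)\log_2m.
\end{equation}
We let $k\to\infty$ with $N$ as in Lemma~\ref{lem:tridiagonal}. Implied constants may depend on $m$.
Our arrays have at most $2^{km}\leq N^m$ entries.

First we find a point at which $\partial f$ is close to $\Theta$, regarding $f$ as a rational function.
The degeneration used here is of the kind introduced in~\cite{ferman}.
Let $\eta=2^{-N^2}$.
For a symmetric tridiagonal matrix $Z$ put $z_{2x}=Z(x,x)$ and $z_{2x+1}=Z(x,x+1)$, and define the Hankel matrix
\[\cH(Z)(x,y)=z_{x+y}\,\eta^{-\lceil(x+y)^2/2\rceil}.\]
With $S=\diag(\eta^{x^2})$, the $(x,y)$ entry of $S\cH(Z)S$ is $z_{x+y}\eta^{\lfloor(x-y)^2/2\rfloor}$.
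Hence $S\cH(Z)S$ differs from $Z$ by at most $\eta\max_l|z_l|$ in each entry.

Let $\Phi$ be the permutation matrix reversing the order of $0,\ldots,N$. Then $\Phi\cH(Z)$ is a Toeplitz matrix.
We may therefore define a point $\nu^*$ and directions $\nu_i(b)$ by
\[\matI-T(\nu^*)=\Phi\cH(Y_0),\qquad-T(\nu_i(b))=\Phi\cH(D_i(b)).\]
Their norms are at most $\exp(N^5)$.
If $\matI-T(\nu)=\Phi H$ and $Y=SHS$, then
\[f(\nu)=Y^{-1}(0,0)+\sum_{y\geq1}\eta^{y^2}v_{N-y}Y^{-1}(0,y).\]
The singular values of $Y_0$ are at most $3$ and have product $1$, so $Y_0^{-1}$ has spectral norm at most $3^N$.
A mixed derivative of $Y^{-1}$ is a signed sum of $m!$ products in which $Y^{-1}$ alternates with the directions.
It follows from Lemma~\ref{lem:tridiagonal} that every entry of $\partial f(\nu^*)-\Theta$ is at most $\eta e^{O(N)}$.
Thus, in spectral norm,
\begin{equation}\label{eq:far}
\partial f(\nu^*)-\Theta\to0.
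\end{equation}
Put $\sigma(\zeta)=\det(\matI-\zeta T(\nu^*))$.
The same estimates give $\det(S\cH(Y_0)S)\to1$, and since $0<\det S\leq1$ we have $|\sigma(1)|\geq\frac12$ for large $N$.

Next we return to the ball.
The function $f$ is a polynomial of degree at most $N$ divided by $\det(\matI-T(\nu))$.
Hence $\sigma(\zeta)^{m+1}(\partial f)(\zeta\nu^*)$ is a polynomial in $\zeta$ of degree less than $R=(m+1)(N+1)$.
Lemma~\ref{lem:interpolation} with $\rho=\exp(-2N^c)$ gives
\[\partial f(\nu^*)=\sum_{j=1}^Rc_j\,(\partial f)(\zeta_j\nu^*),\qquad c_j=\lambda_j\Bigl(\frac{\sigma(\zeta_j)}{\sigma(1)}\Bigr)^{m+1}.\]
Here $\|\zeta_j\nu^*\|\leq\frac12\exp(-N^c)$, so $|\sigma(\zeta_j)|\leq2^{N+1}$ and $|c_j|\leq\exp(O(N^{c+1}))$.

Let $F$ be a finite expression within $\exp(-N^{c+2})$ of $f$ on the ball.
Cauchy's estimate on a polydisc of radius $\rho$ bounds the entries of $\partial(f-F)$ at $\zeta_j\nu^*$ by $\rho^{-m}\exp(-N^{c+2})$.
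Together with~\eqref{eq:far} this shows that
\[\sum_{j=1}^Rc_j\,(\partial F)(\zeta_j\nu^*)-\Theta\to0\]
in spectral norm.
As the non-zero singular values of $\Theta$ are at least $1$, the sum eventually has rank at least that of $\Theta$.
By~\eqref{eq:theta} and Lemma~\ref{lem:rank},
\[2^{-k/2}\leq R\bigl(N^C(m\Delta)^m\bigr)^\Delta2^{-k\Gamma}=O\bigl(2^{k((C\Delta+1)\log_2m-\Gamma)}\bigr),\]
which contradicts~\eqref{eq:Gamma}.
\end{proof}

\section{Terminating barriers}\label{sec:terminating}
We start with the solvable cases.
The free potential $u(x,y)=u(y-x)$ is obtained by Fourier inversion from
\[\hat u(z)=\sum_su(s)z^s=\Bigl(\matI-\sum_sp(s)z^s\Bigr)^{-1}.\]
If $v$ is a potential kernel and $A$ is a set of states, then the potential of the chain killed on hitting $A$ is
\begin{equation}\label{eq:taboo}
v^A=v-v(\cdot,A)\,v(A,A)^{-1}v(A,\cdot).
\end{equation}
The scalar function $1-1/\hat u_{11}(z)$ generates the steps of the chain observed in phase $1$, so it has modulus less than $1$ near the unit circle.
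Hence $1/\hat u_{11}=w_+w_-$, where $\log w_+$ and $\log w_-$ are the parts of the Laurent series of $-\log\hat u_{11}$ with non-negative and negative powers.
Write $\hat u_{\bullet1}$ and $\hat u_{1\bullet}$ for the first column and the first row of $\hat u$.

\begin{prop}\label{prop:formulas}
If the pattern is one-sided, then $U_{|0,a|}=u^A$ on $[0,a]$, where $A=\{-1,a+1\}\times\{1,\ldots,n\}$.
If all pairs in $E^+$ start in phase $1$ or all pairs in $E^-$ end in phase $1$, then $U_{|0,\infty)}=v^A$ on $[0,\infty)$, where $A=\{-1\}\times\{2,\ldots,n\}$ and
\begin{equation}\label{eq:v}
v(x,y)=u(y-x)-\frac1{(2\pi\ii)^2}\oint\!\!\oint\hat u_{\bullet1}(\zeta)w_+(\zeta)\,w_-(\xi)\hat u_{1\bullet}(\xi)\,\frac{\zeta^x\xi^{-y}}{\xi(\xi-\zeta)}\,\D\zeta\,\D\xi .
\end{equation}
The contours are circles near the unit circle with $|\zeta|<|\xi|$. Both are closed formulas.
\end{prop}
The first statement is the lattice form of the argument in~\cite{ivanovs}, where passage over a barrier is replaced by hitting a level.
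For $n=1$ the second is the classical Wiener--Hopf formula.

\begin{proof}
A path that leaves $[0,a]$ and returns crosses one of the barriers in both directions.
For a one-sided pattern one of these crossings is a unit step, so the path visits level $-1$ or $a+1$.
This proves the first formula.

For the second, let $A_1=\{x\leq-1\}\times\{1\}$.
A path that leaves $[0,\infty)$ and returns must visit $A_1\cup A$.
To see this, consider its last state at a negative level under the first hypothesis, and its first such state under the second.
Hence $U_{|0,\infty)}=(u^{A_1})^A$.
For a Laurent series $w=\sum_sw^{(s)}z^s$ let $T_-(w)$ have kernel $w^{(y-x)}$ on $x,y\leq-1$.
Then $u(A_1,A_1)=T_-(1/w_-)T_-(1/w_+)$, whose inverse is $T_-(w_+)T_-(w_-)$.
So~\eqref{eq:taboo} gives
\[u^{A_1}(x,y)=u(y-x)-\sum_{x'\leq-1}(\hat u_{\bullet1}w_+)^{(x'-x)}(w_-\hat u_{1\bullet})^{(y-x')},\]
and summing the geometric series under the integral signs gives~\eqref{eq:v}.

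To check Definition~\ref{def:closed}, let $\|p\|<1/100$.
Take $|\zeta|=e^{-1/N}$ and $|\xi|=e^{1/N}$, and write $\log w_\pm$ as Cauchy integrals over the circles of radii $e^{\pm2/N}$.
In the annulus $|\log|z||\leq3/N$ the matrix $\sum_sp(s)z^s$ has norm less than $1/4$, and the Cauchy kernels are $O(N)$.
All matrices to be inverted have size at most $2n$ and are within distance $1/4$ of $\matI$.
Thus~(a) and~(b) hold.
\end{proof}

We turn to the remaining patterns.
The first tool allows us to form linear combinations of phases.

\begin{lemma}\label{lem:mixing}
Let $I$ be $|0,a|$ or $|0,\infty)$, and suppose that $U_I$ is shallow near $0$ on $\cP_N^0$.
Let $V$ range over a fixed compact set of complex $n'\times n$ matrices of rank $n'$.
Then the family $p\mapsto U_I[VpV^T]$ of potentials with $n'$ phases is shallow near $0$ on $\cP_N^0$.
\end{lemma}
\begin{proof}
Let $\cK$ be the killed kernel of $p$, and let $\Xi(\zeta)=\matI+\zeta(V^TV-\matI)$ act on the phases.
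If $\|p\|$ is below a suitable constant, then
\[g(\zeta)=(\matI-\Xi(\zeta)\cK)^{-1}\Xi(\zeta)\]
is holomorphic and bounded in $|\zeta|<2$.
For small $\zeta$ it equals $(\Xi(\zeta)^{-1}-\cK)^{-1}$.
This is the potential of the array obtained from $p$ by adding $\matI-\Xi(\zeta)^{-1}$ to $p(0)$, which again lies in $\cP_N^0$.
Lemma~\ref{lem:interpolation}, with $\rho=\exp(-N^{c'})$ and $c'$ large, shows that $g(1)$ is shallow near $0$.
Finally,
\[g(1)=V^T(\matI-V\cK V^T)^{-1}V,\]
and $V$ has a bounded right inverse.
\end{proof}

\begin{prop}\label{prop:hard}
If the pattern is not one-sided, then $U_{|0,a|}$ is not shallow near $0$ on $\cP_N^0$.
If the condition of Theorem~\ref{thm:main}(ii) fails, then the same is true of $U_{|0,\infty)}$.
\end{prop}
\begin{proof}
In both cases we assume the contrary and deduce that $(\matI-T(\nu))^{-1}(0,N)$ is shallow near $0$, contradicting Proposition~\ref{prop:core}.

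For two barriers take $V=(1,\ldots,1)$.
Place $\nu(s)$ on a fixed pair of $E^+$ for $s>0$, on a fixed pair of $E^-$ for $s<0$, and on $(1,1)$ for $s=0$.
Then $VpV^T=\nu$, and Lemma~\ref{lem:mixing} applies.

For one barrier, $E^+$ contains two pairs with different initial phases and $E^-$ contains two pairs with different final phases.
For $|\delta|=1$ let $V_\delta$ be the $2\times n$ matrix whose $i$th column is $(i,1/\delta)^T$, so that
\[V_\delta\,p(s)V_\delta^T=\sum_{i,j}p_{ij}(s)\begin{pmatrix}ij&i/\delta\\j/\delta&1/\delta^2\end{pmatrix}.\]
Let $f$, $g$ and $h$ be small sequences supported on $[1,N]$, $[-N,-1]$ and $[-N,N]$, respectively.
Using only the two chosen pairs for each sign of $s$, we can solve
\begin{align*}
\sum_{i,j}i\,p_{ij}(s)&=\delta f(s),&\sum_{i,j}p_{ij}(s)&=\delta^2h(s),&&s>0,\\
\sum_{i,j}j\,p_{ij}(s)&=\delta g(s),&\sum_{i,j}p_{ij}(s)&=\delta^2h(s),&&s<0.
\end{align*}
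Choose also $p(0)$, as a fixed matrix times $\delta^2h(0)$, so that $V_\delta\,p(0)V_\delta^T=\diag(0,h(0))$.
The array $q_\delta=V_\delta\,pV_\delta^T$ is then a polynomial in $\delta$ with constant term
\[q_0=\begin{pmatrix}0&f+\beta g\\g+\alpha f&h\end{pmatrix},\]
where $\alpha$ and $\beta$ depend only on the chosen pairs.
By Lemma~\ref{lem:mixing}, $U_{|0,\infty)}[q_\delta]$ is shallow near $0$ as a function of $(f,g,h)$, uniformly for $|\delta|=1$.
It is holomorphic and bounded in $|\delta|<2$, so its average over the $R$th roots of unity is within $O(2^{-R})$ of its value at $\delta=0$.
Hence $U_{|0,\infty)}[q_0]$ is shallow near $0$.

For a sequence $w$ let $T_+(w)$ have kernel $w(y-x)$ on $x,y\geq0$.
The block of $U_{|0,\infty)}[q_0]$ from phase $2$ to phase $2$ is the inverse of
\begin{equation}\label{eq:schur}
\matI-T_+(h)-T_+(g+\alpha f)\,T_+(f+\beta g).
\end{equation}
We now choose $h=-(g+\alpha f)*(f+\beta g)$.
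This cancels everything except the two-step paths through a negative level, and such a path uses $g$ first and $f$ second.
So the kernel of~\eqref{eq:schur} is
\[\matI(x,y)+\sum_{x'<0}g(x'-x)f(y-x').\]

Use this with size $4N+2$ in place of $N$.
Let $g$ be a single mass $\gamma=\exp(-N^{c'})$ at $-N-1$, with $c'$ large, and put $f(s+N+1)=-\nu(s)/\gamma$, where $\|\nu\|<\gamma^2$.
Then $(f,g,h)$ is a quadratic function of $\nu$ with norm $O(\gamma)$, and the kernel becomes
\[\matI(x,y)-1_{\{x\leq N\}}\,\nu(y-x).\]
This operator is block triangular, and its inverse restricted to $\{0,\ldots,N\}$ is $(\matI-T(\nu))^{-1}$.
The latter is therefore shallow near $0$.
\end{proof}

\section{Reflecting barriers}\label{sec:reflecting}
Reflecting and terminating barriers differ by perturbations of rank at most $2n$, so they have the same classification.

\begin{prop}\label{prop:reflecting}
If the relevant condition of Theorem~\ref{thm:main} fails, then $U_I$ is not shallow near $0$ on $\cP_N^0$, for each of the six scenarios $I$.
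\end{prop}
\begin{proof}
Let $A$ consist of all states at the barrier levels.
Killing the chain on hitting $A$ gives the terminating scenario on $\{1,\ldots,a-1\}$ or on $\{1,2,\ldots\}$.
For small $\|p\|$ the matrix $U_I(A,A)$ is close to $\matI$.
So~\eqref{eq:taboo} expresses each entry of the killed potential as a fixed holomorphic Lipschitz function of boundedly many entries of $U_I$.
After a shift by one level, shallowness of $U_I$ would contradict Proposition~\ref{prop:hard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:continuation}, a closed formula makes $U_I$ shallow near $0$.
Necessity thus follows from Proposition~\ref{prop:reflecting}.

For sufficiency, let $U$ be the potential with all barriers terminating, as given by Proposition~\ref{prop:formulas}, and let $A$ consist of the states at the reflecting barriers.
Reflection adds to the killed kernel a kernel $B$ supported on the columns in $A$.
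At a lower reflecting barrier $B(x,0)=\sum_{s<-x}p(s)$, and at an upper one $B(x,a)=\sum_{s>a-x}p(s)$.
Summing over the number of reflections gives
\begin{equation}\label{eq:reflect}
U_I=U+(UB)(\cdot,A)\,\bigl(\matI-(UB)(A,A)\bigr)^{-1}U(A,\cdot).
\end{equation}
Each entry of $UB$ is a sum over at most $N+1$ levels, and for $\|p\|<1/100$ the matrix to be inverted is close to $\matI$ and has size at most $2n$.
Hence~\eqref{eq:reflect} is a closed formula.
\end{proof}

\section{Non-defective processes}\label{sec:non_def}
The lower bound does not depend on killing, and it applies to the simplest exit quantities.
Consider a random walk with step probabilities $\nu(s)$ for $-N\leq s\leq N+1$, the remaining mass being placed at $-N-1$.
Start it at $0$ and let $\tau$ be its first exit time from $[0,N]$.

\begin{cor}\label{cor:exit}
None of the following has a closed formula as a function of $\nu$:
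\begin{itemize}
\item the exit probability $\p(X_\tau>N)$;
\item the mean exit time $\e\tau$;
\item the stationary probability of the upper barrier for the walk reflected at $0$ and $N+1$.
\end{itemize}
\end{cor}
\begin{proof}
With $U=(\matI-T(\nu))^{-1}$ we have
\[\e\tau=\sum_{y=0}^NU(0,y),\qquad\p(X_\tau>N)=\sum_{y=0}^NU(0,y)\sum_{s>N-y}\nu(s).\]
Lemma~\ref{lem:continuation} applies to both.
The first is not shallow near $0$, by Proposition~\ref{prop:core} with $v_y=1$.
The second is affine in $\nu(N+1)$ with slope $\e\tau$.
If it were shallow near $0$, a difference quotient would show the same for $\e\tau$.
The third quantity equals $\p(X_\tau>N)$ by Lindley's duality, see~\cite[Prop.\ XIV.3.7]{APQ}.
\end{proof}

\section{Jump diffusions}\label{sec:diffusions}
A formula for all \levy processes would cover lattice compound Poisson processes, and so is ruled out already.
We now show that smooth jump densities and a Brownian component do not help.

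Fix a drift and a variance, possibly zero, for each phase.
In the model of size $N$, the level moves as the corresponding Brownian motion between the epochs of a Poisson process of rate $N$.
At an epoch the process passes from phase $i$ to phase $j$ with a jump governed by
\[p_{ij}(\D s)=p_{ij}^0\,\delta_0(\D s)+\sum_\pm\sum_{k=1}^Np_{ij}^{\pm,k}\,ke^{-k|s|}1_{\{\pm s>0\}}\D s,\]
and it is killed with the remaining probability.
Here $p_{ij}^{\pm,k}=0$ unless $(i,j)\in E^\pm$.
Let $|p|$ be the largest row sum of the moduli of the coefficients, and $\|p\|$ the largest row sum of the total variations of the measures.

Consider the entries of $NU_I(x,A)$, where $U_I$ is the potential measure in continuous time and $A$ is an interval.
The barriers, the starting point $x$ and the endpoints of $A$ range over the multiples of $1/N$ in $[-1,1]$.
Such an entry is the sum over $t\geq0$ of the probabilities of being in $A$, in the given phase, just before epoch $t+1$.
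The $t$th term is a polynomial in $p$ bounded by $\|p\|^t$, so Lemma~\ref{lem:continuation} is applicable.

\begin{theorem}\label{thm:diffusion}
If the relevant condition of Theorem~\ref{thm:main} fails, then this family has no closed formula.
In particular, a hyperexponential jump diffusion with jumps in both directions has no closed formula for its potential measure in any of the four scenarios with two barriers.
\end{theorem}
\begin{proof}
Suppose that there is a closed formula.
We show that the lattice potential in the same scenario is shallow near $0$ on $\cP_M^0$, contradicting Proposition~\ref{prop:reflecting}.
Fix an integer $K$ and put
\[d=\frac1{M+1},\qquad R=M^{K+1},\qquad N=\bigl(2(M+1)R\bigr)^6,\qquad w=\frac d{10R}=\frac{N^{-1/6}}5 .\]
Represent the lattice level $y$ by the point $yd$, and take $A=[(y-\frac12)d,(y+\frac12)d]$ when $y$ is the target level.
Reflecting barriers are placed at $0$ and $ad$, and terminating ones at $-d/2$ and $(a+\frac12)d$.

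For $1\leq s\leq M$ let $\chi_s$ be the law of $-\log Z$, where $Z$ has density proportional to
\[\bigl(1-(z-e^{-sd})^2\bigr)^{N/2-1},\qquad0<z<1.\]
The normalizing integral is at least a constant times $N^{-1/2}$.
Hence, for large $M$, the density of $\chi_s$ is a linear combination of the densities $ke^{-kx}$, $k\leq N$, with coefficients of total modulus at most $e^N$.
Also $\chi_s$ gives mass $O(\sqrt N\exp(-c_0Nw^2))$ to the points farther than $w$ from $sd$, for some $c_0>0$.
The oscillation of the Brownian motion between two epochs exceeds $w$ with probability $O(\exp(-c_0w\sqrt N))$.
For large $M$ both probabilities are less than $e^{-R}$.

Given $q\in\cP_M^0$, replace each step $s>0$ by $\chi_s$ and each step $-s$ by the mirror image of $\chi_s$.
This defines $p$ as a linear function of $q$, with $\|p\|\leq\|q\|$ and $|p|\leq e^N\|q\|$.
Expand both potentials as sums over sequences of lattice transitions, weighted by products of entries of $q$.

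Consider a sequence of $t\leq R$ transitions.
Outside an event of probability $(2R+1)e^{-R}$, the continuous path stays within $(2R+1)w<d/2$ of the rescaled lattice path until epoch $t+1$.
This remains true with reflection, because projection onto an interval is $1$-Lipschitz and reflection does not increase the oscillation of a Brownian piece.
The two paths then agree on survival and on membership of the target set.
The sequences with $t>R$ contribute at most $2^{-R}$ to each potential when $\|q\|\leq\frac12$.
So the lattice potential and $NU_I(x,A)$ differ by $O(2^{-R})=o(\exp(-M^K))$.

For large $M$ the image of the ball $\|q\|<e^{-M}$ lies in the set of Lemma~\ref{lem:continuation}.
On that set $NU_I(x,A)$ is within $e^{-N}$ of a finite expression with $N^{O(1)}=M^{O(K)}$ terms in each sum, and with bounds on the depth and on $r$ that do not depend on $K$.
This is the required shallowness.
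\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{Scope of the results}
An impossibility theorem is relative to a class of formulas, here that of Definition~\ref{def:closed}.
Condition~(b) and the compactness of the contours enter only through Lemma~\ref{lem:quadrature}.
Improper or singular integrals may therefore be admitted whenever that lemma remains true for them.
Likewise, formulas built from finite sums alone are excluded without any bounds on the holomorphic functions involved.

The results concern formulas that work for a general jump law.
They do not conflict with explicit solutions for particular laws, such as the stable ones~\cite{rogozin}.
Nor do they conflict with solutions for rational transforms~\cite{fourati_rational}, which involve linear systems whose size grows with the degree.
Theorem~\ref{thm:diffusion} says that these systems cannot in general be solved in closed form.
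The positive half of Theorem~\ref{thm:main} is proved here for lattice processes. For one-sided processes with continuous levels the formulas are those of~\cite{ivanovs}.

\subsection{Other problems}
Two further problems of applied probability have no known general formula: the exit of a bivariate one-sided process from a quadrant, and the mean waiting time in the $M/G/2$ queue.
Our reductions do not cover them, and we do not know whether they have closed formulas in the present sense.

\end{document}
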